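# Algebraic deloopings at all primes and the exact range of the Hodge decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Richter and Ziegenhagen described the $E^2$-term of a spectral sequence for $E_n$-homology over $\mathbb Q$, and over $\mathbb F_2$ when $n=2$. Over $\mathbb Q$ they used it to identify the Hodge summands of higher Hochschild homology. We describe the $E^2$-term for every $n\ge2$ and every prime, and show that for commutative algebras it always has a Hodge decomposition. For Noetherian algebras in characteristic $p$, this decomposition passes to the abutment exactly for complete intersections. For every other such algebra, the Hodge spectral sequence degenerates at no finite page. We also prove the conjecture of Richter and Ziegenhagen comparing their spectral sequence with that of Rothenberg and Steenrod.

## 1. Introduction

Let $k$ be a field and $A$ an augmented $E_n$-algebra in chain complexes over $k$, with augmentation ideal $\bar A$. Its $E_n$-homology is computed by the iterated bar construction: $H^{E_n}_d(\bar A)=\tilde H_{d+n}(B^nA)$ [F].

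Let $\mathbf E$ be the free nonunital $E_n$-algebra monad, and let $T=H_*\mathbf E$ be the induced monad on graded vector spaces. Write $\operatorname{Ind}_T$ for the indecomposables of a $T$-algebra. The simplicial resolution $\mathbf E^{\bullet+1}\bar A$ gives the *resolution spectral sequence*

$$E^2_{s,t}=\big(\mathbb L_s\operatorname{Ind}_T(H_*\bar A)\big)_t\ \Longrightarrow\ H^{E_n}_{s+t}(\bar A).\tag{1.1}$$

Suppose now that $A$ is an ordinary commutative augmented algebra, with augmentation ideal $\mathfrak m$. Then $H_*B^nA$ is the higher Hochschild homology $HH^{[n]}_*(A;k)$. Put $L=\mathbb L_{A/k}\otimes^{\mathbb L}_Ak$, so that $\pi_*L$ is the André–Quillen homology $AQ_*(A|k;k)$. The adic filtration gives the *Hodge spectral sequence*

$$\mathcal H_1^\ell=\pi_*\operatorname{Sym}^\ell(L[n])\ \Longrightarrow\ HH^{[n]}_*(A;k),\qquad d_r\colon \mathcal H^\ell_r\to\mathcal H_r^{\ell+r}.\tag{1.2}$$

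Symmetric powers are derived. For $n=1$, this is Quillen's fundamental spectral sequence [Q].

### Previous results

Richter and Ziegenhagen [RZ] obtained the following.

* They identified the $E^2$-term of (1.1) with Gerstenhaber homology over $\mathbb Q$, and with restricted Gerstenhaber homology for $k=\mathbb F_2$, $n=2$ (Theorems 3.9 and 4.3). In these cases they approximated it by a composite functor spectral sequence.
* Over $\mathbb Q$ they identified the summands of Pirashvili's Hodge decomposition [Pi] with parts of this $E^2$-term, and with derived symmetric or exterior powers of $L$ (Theorems 9.1 and 9.5).
* For $A=C_*(\Omega^nX;\mathbb Q)$ with $X$ $n$-connected, they showed that (1.1) has the same $E^2$-term as the shifted Rothenberg–Steenrod spectral sequence of $\Omega X$. They conjectured that the spectral sequences are isomorphic (Remark 5.8).

The monad $T$ is known at all primes by Cohen's work [CLM, III]; see [GKRW, §16] for chain complexes. The existence of (1.1) in general is therefore formal, and I do not claim it as new. For infinite loop spaces, Miller [M] computed the $E^2$-term using a Koszul complex.

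In characteristic zero, (1.2) degenerates at $\mathcal H_1$ [Q, Pi]. Failures in characteristic $p$ are known in examples: see André [An] for local rings, and Antieau–Bhatt–Mathew [ABM] for the global HKR spectral sequence.

Turner [T] introduced the strategy of playing nilpotence of homotopy operations against their survival in Quillen's spectral sequence. Schürg [S] recently extended it to prove Quillen's second conjecture in positive characteristic; see also the work of Liu discussed there. These arguments constrain a cotangent complex that is assumed bounded. Our proof of Theorem 1 follows the same strategy and uses the same operations, in a situation where the cotangent complex is unbounded.

### Results

**Theorem 1.** *Let $\operatorname{char}k=p>0$ and $n\ge1$, and let $A$ be a Noetherian commutative augmented $k$-algebra.*

1. *If $A_{\mathfrak m}$ is a complete intersection, then $B^nA\simeq\operatorname{Sym}(L[n])$ and (1.2) degenerates at $\mathcal H_1$.*
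2. *Otherwise, for every sufficiently large $a$, (1.2) has a nonzero differential $d_r$ with*
$$p^a-p^{a-1}\le r<p^a.$$
*Moreover, $\dim HH_d^{[n]}(A;k)<\sum_\ell\dim\pi_d\operatorname{Sym}^\ell(L[n])$ for infinitely many $d$.*

Part (1) is standard. To my knowledge, part (2) and the next three theorems are new. In those theorems $k$ is $\mathbb Q$ or any $\mathbb F_p$, and $n\geq2$.

We write $\Sigma$ for the internal shift and $[1]$ for the simplicial shift. The restricted enveloping algebra is denoted by $u$. Over $\mathbb Q$ the word "restricted" is to be ignored.

**Theorem 2.** *Let $A$ be any augmented $E_n$-algebra and $M=H_*\bar A$. There is a simplicial graded restricted Lie algebra $\mathfrak L$, functorial in the $T$-algebra $M$, such that*

$$E^2_{s,t}\cong\operatorname{Tor}^{u\mathfrak L}_{s+1}(k,k)_{t+n-1},\qquad \pi_*\mathfrak L\cong\Sigma^{n-1}H_*\operatorname{Tot}\big(K_\bullet\otimes\mathbb L\operatorname{Ind}M\big).$$

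*Here $\mathbb L\operatorname{Ind}M$ computes $AQ_*(H_*A|k;k)$, and $K_\bullet\otimes-$ is the finite Koszul complex of Lemma 3.1. One has $K_a=0$ for $a\ge n$. The same holds for $a\ge n-1$ if $p=2$, and for $a\geq1$ if $k=\mathbb Q$.*

**Theorem 3.** *Let $A$ be an ordinary commutative augmented $k$-algebra. There is a natural decomposition $E^2=\bigoplus_{\ell\ge1}E^2(\ell)$ with*

$$\bigoplus_{s+t=d}E^2_{s,t}(\ell)\cong\operatorname{gr}\,\pi_{d+n}\operatorname{Sym}^\ell(L[n])$$

*for a natural finite filtration on the right. If $k=\mathbb F_p$ and $A$ is Noetherian, then (1.1) collapses at $E^2$ if and only if $A_{\mathfrak m}$ is a complete intersection.*

**Theorem 4.** *Let $A$ be an augmented $E_n$-algebra, and let ${}'E$ be the reduced bar spectral sequence of the $E_1$-algebra $B^{n-1}A$. There is a natural morphism of spectral sequences*

$$\Phi\colon E^r_{s,t}\to{}'E^r_{s+1,\,t+n-1}\qquad(r\ge2),$$

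*compatible with the identification of the abutments. It is an isomorphism if $\pi_s\mathfrak L=0$ for all $s>0$. The converse holds if $H_{<0}A=0$.*

*In particular, the conjecture of [RZ, Remark 5.8] is true. Its analogue over $\mathbb F_p$ is false for every $p$.*

## 2. Proof of Theorem 1

### Setup

We use augmented simplicial commutative algebras. Put $S^N=(S^1)^{\wedge N}$ and $W[N]=\tilde k[S^N]\otimes W$. An object is *$e$-connective* if its homotopy vanishes below degree $e$.

The algebra $(B^nC)_q$ is a tensor product of copies of $C_q$, one for each non-base $q$-simplex of $S^n$. The functor $B^n$ preserves weak equivalences.

Choose a free simplicial resolution $P\to A$, so that $L=\bar P/\bar P^2$. Let $I_n$ and $J_n$ be the augmentation ideals of $B^nP$ and $B^nA$. Then $I_n\to J_n$ is a weak equivalence, and

$$I_n^\ell/I_n^{\ell+1}=\operatorname{Sym}^\ell(L[n]).$$

The powers of $I_n$ define (1.2). We will also use the ordinary powers of $J_n$, which give a different filtration. Let $\eta\colon\pi_*I_n\to\pi_*L[n]$ be the edge map.

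We need two classical facts.

* **Connectivity** [Q, §6]. The ideal $I_n^\ell$ is $\ell$-connective. Hence (1.2) converges.
* **Décalage** [I, I.4.3.2]. For connective $W$ there are natural equivalences $\operatorname{Sym}^\ell(W[1])\simeq\Lambda^\ell(W)[\ell]$ and $\operatorname{Sym}^\ell(W[2])\simeq\Gamma^\ell(W)[2\ell]$.

A functor of vector spaces that vanishes at $0$ preserves $e$-connectivity. Indeed, an $e$-connective simplicial vector space has a model that is zero below simplicial degree $e$.

Inserting an element in the tensor factor indexed by a simplex of $S^N$ defines the suspension

$$\sigma^N\colon I_n[N]\to I_{n+N},$$

and similarly for $J$. These maps preserve the filtrations by powers. On associated gradeds, the map for $I$ is the canonical assembly map $\operatorname{Sym}^\ell(W)[N]\to\operatorname{Sym}^\ell(W[N])$.

Localizing at $\mathfrak m$ does not change $L$ or (1.2), so we assume that $A$ is local. The groups $\pi_sL\cong AQ_{s+1}(k|A;k)$ are finite-dimensional. Hence so is $\bigoplus_\ell\mathcal H_1^\ell$ in each degree.

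### Complete intersections

If $A$ is a complete intersection, then $\pi_sL=0$ for $s\ge2$. Connectivity and décalage show that $I_n^2$ is $(n+1)$-connective. Thus $\eta$ is onto in degrees at most $n+1$, and therefore in all degrees.

Choose a map of simplicial vector spaces $W\to I_n$ whose composite to $L[n]$ is a weak equivalence. The induced map $\operatorname{Sym}W\to B^nP$ is an equivalence on associated gradeds. By connectivity, it is a filtered equivalence. This proves (1).

If $A$ has an additional weight grading, the same proof gives an equivalence preserving weights.

### A vanishing line

**Lemma 2.1.** *There is an integer $c\ge1$ such that $\pi_d(J_n^w)=0$ whenever $n\geq1$ and $w>cd$.*

*Proof.* Let $G=\operatorname{gr}_{\mathfrak m}A$. This is a commutative graded algebra generated by finitely many elements of degree one. Backelin's finite rate theorem [Ba] gives $c\geq1$ such that
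$$\operatorname{Tor}_d^G(k,k)_w=0\qquad\text{for }w>cd.$$

Lift the minimal graded $G$-resolution of $k$ to a filtered free $A$-resolution $F\to k$. This is the standard construction: one lifts generators successively and uses the Artin–Rees and Nakayama lemmas. The generators of $F_d$ have filtration at most $cd$.

Give the two-sided bar complexes the tensor product filtrations, and consider
$$B(k,A,k)\longleftarrow B(k,A,F)\longrightarrow k\otimes_AF.$$
Both maps are quasi-isomorphisms, and remain so on associated gradeds. By induction on $w$, they are quasi-isomorphisms on every stage $\operatorname{Fil}^w$. On the left this stage is $J_1^w$. On the right it vanishes in degrees $d<w/c$. This proves the case $n=1$.

Call a filtered simplicial vector space $X=X^0\supset X^1\supset\cdots$ *good* if $\pi_dX^w=0$ for $d<w/c$. The exact sequences
$$0\to\bigoplus_{\substack{i+j=w+1\\ i,j\ge1}}X^i\otimes Y^j\to\bigoplus_{\substack{i+j=w\\ i,j\geq0}}X^i\otimes Y^j\to(X\otimes Y)^w\to0$$
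show that tensor products of good objects are good. Geometric realizations preserve connectivity, and hence goodness.

As a filtered object, $B^{n+1}A$ is the realization of $[b]\mapsto(B^nA)^{\otimes b}$. The lemma follows by induction. ∎

### Surviving generators in arbitrarily high degrees

The homotopy Lie algebra $\pi^*(A)$ is a Lie algebra of primitive elements in the Hopf algebra $\operatorname{Ext}_A(k,k)$. We use the following theorem of Avramov and Halperin [AH, Theorem C]. This is the formulation in [Br, §2], applied to a minimal Cohen presentation of $\hat A$.

> If $[\pi^2(A),\pi^j(A)]=0$ for all sufficiently large $j$, then $A$ is a complete intersection.

The idea of combining this theorem with equivariance under the adjoint action is due to Briggs and Iyengar [BI].

**Lemma 2.2.** *If $A$ is not a complete intersection, then $\eta\colon\pi_mI_1\to\pi_mL[1]$ is nonzero for infinitely many $m$.*

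*Proof.* Write $C=BP$ and $I=I_1$. The algebra $C$ is cofibrant, and is the suspension of $P$ among augmented simplicial commutative algebras. It is therefore a cogroup in the homotopy category. This structure induces the usual Hopf algebra $\pi_*C=\operatorname{Tor}^A(k,k)$, dual to $\operatorname{Ext}_A(k,k)$.

Let $\gamma\colon C\to C\otimes C$ corepresent conjugation $(g,h)\mapsto ghg^{-1}$. Its composite with $1\otimes\varepsilon$ is homotopic to the trivial map. Since $1\otimes\varepsilon$ is a fibration, we may change $\gamma$ by a homotopy so that $\gamma(I)\subset C\otimes I$. Then $\gamma(I^2)\subset C\otimes I^2$, so $\gamma$ induces a map $I/I^2\to C\otimes I/I^2$.

Let $H\subset\operatorname{Ext}^{>0}_A(k,k)$ be the image of the dual of $\eta$. The preceding paragraph shows that $H$ is stable under the adjoint action. Primitive elements act by commutators, so $[\pi^*(A),H]\subset H$.

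By connectivity and décalage,
$$\pi_2I^2\cong\pi_2(I^2/I^3)\cong\Lambda^2\pi_0L,$$
and this group is spanned by products. Thus the kernel of $\eta$ in degree two consists of decomposables. Primitive functionals vanish on decomposables, so $\pi^2(A)\subset H$.

It follows that $[\pi^j(A),\pi^2(A)]\subset H^{j+2}$. By the Avramov–Halperin theorem, $H$ is nonzero in infinitely many degrees. ∎

### Classes that no short differential can hit

**Lemma 2.3.** *Let $x\in\pi_eI_n$, with $e\ge2$ and $\eta(x)\ne0$. Let $\phi\colon\operatorname{Sym}(k[e])\to B^nP$ represent $x$. Put $\ell=p^a$, with $a\ge1$, and $d=e+2\ell-2$. There is $\omega\in\pi_d\operatorname{Sym}^\ell(k[e])$ such that $\phi_*\omega\in\pi_dI_n^\ell$ has nonzero image in*
$$\pi_d\big(I_n^{\ell/p+1}/I_n^{\ell+1}\big).$$

*Proof.* Let $W^{(a)}$ denote the $a$-fold Frobenius twist. Décalage and the Verschiebung $\Gamma^\ell W\to W^{(a)}$ give, for $2$-connective $W$, a natural transformation
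$$\nu\colon\operatorname{Sym}^\ell W\to W^{(a)}[2\ell-2].$$
The Verschiebung is surjective, and its kernel is a functor vanishing at $0$. It is therefore onto on $\pi_{e-2}$ when evaluated on $k[e-2]$. Choose $\omega$ with $\nu_*\omega\ne0$.

Natural transformations commute with assembly maps, and the assembly map of the target of $\nu$ is an equivalence. Hence $\nu_*\sigma^N\omega\ne0$ for every $N$. Since $\eta(x)\ne0$, the map $k[e]\to L[n]$ has a retraction up to homotopy. Consequently $\sigma^N\phi_*\omega$ is nonzero in
$$\pi_{d+N}\big(I_{n+N}^\ell/I_{n+N}^{\ell+1}\big)=\pi_{d+N}\operatorname{Sym}^\ell(L[n+N]).$$

Suppose $\ell/p<j<\ell$. Then $j$ is not a power of $p$, so $\binom ji\not\equiv0\pmod p$ for some $0<i<j$. Comultiplication and multiplication exhibit $\operatorname{Sym}^j$ as a retract of $\operatorname{Sym}^i\otimes\operatorname{Sym}^{j-i}$. Thus $\operatorname{Sym}^j(L[n+N])$ is $2N$-connective. This observation goes back to Dold and Puppe [DP].

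For $N>d+1$, we obtain
$$\pi_{d+N+1}\big(I_{n+N}^{\ell/p+1}/I_{n+N}^\ell\big)=0.$$
So $\sigma^N\phi_*\omega$ remains nonzero in $\pi_{d+N}\big(I_{n+N}^{\ell/p+1}/I_{n+N}^{\ell+1}\big)$. As $\sigma^N$ preserves filtrations, the lemma follows. ∎

### Proof of part (2)

By Lemma 2.2, choose $m>2c$ and $x_1\in\pi_mI_1$ with $\eta(x_1)\ne0$. The normalized bar complex of $A$ is $\mathfrak m^{\otimes m}$ in degree $m$. Hence $\pi_m(J_1/J_1^m)=0$, and the image of $x_1$ in $\pi_mJ_1$ lifts to $\pi_mJ_1^m$.

Put $e=m+n-1$ and $x=\sigma^{n-1}x_1$. Then $\eta(x)\neq0$, and the image of $x$ in $\pi_eJ_n$ lifts to $\pi_eJ_n^m$. Take $\phi,\ell,d,\omega$ as in Lemma 2.3.

The composite $\operatorname{Sym}(k[e])\to B^nP\to B^nA$ is homotopic to an algebra map sending $k[e]$ into $J_n^m$. That map sends $\operatorname{Sym}^\ell(k[e])$ into $J_n^{m\ell}$. Since $m>2c$, for all large $a$ we have
$$m\ell>c(e+2\ell-2)=cd.$$
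By Lemma 2.1, $\phi_*\omega$ then maps to zero in $\pi_dJ_n\cong\pi_dI_n$.

A permanent cycle in $\mathcal H_1^\ell$ vanishes on $\mathcal H_{r+1}$ exactly when it maps to zero in $\pi_*(I_n^{\ell-r}/I_n^{\ell+1})$. We have just shown that this happens to the class of $\phi_*\omega$ for $r=\ell-1$. By Lemma 2.3, it does not happen for $r=\ell-\ell/p-1$.

The class is therefore hit by a nonzero $d_r$ with $\ell-\ell/p\le r<\ell$. The strict inequality of dimensions follows in the degrees $e+2p^a-2$. ∎

The theorem also rules out the derived HKR decomposition at every singularity that is not a complete intersection.

**Corollary 2.4.** *Let $A$ be a finitely generated commutative algebra over a field $k$ of characteristic $p$. If*
$$HH(A/k)\simeq\bigoplus_{\ell\geq0}(\Lambda^\ell\mathbb L_{A/k})[\ell]$$
*in the derived category of $A$, then $A$ is a local complete intersection.*

*Proof.* The hypothesis is preserved by extension to $\bar k$, and the conclusion descends. So assume $k=\bar k$. Take the derived tensor product with the residue field at a closed point, and apply Theorem 1(2) with $n=1$. ∎

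## 3. Proof of Theorem 2

From now on $k$ is a prime field and $n\geq2$.

### Cohen's operations

In characteristic $p$, a $T$-algebra has a product, a bracket of degree $n-1$, and operations
$$\beta^\epsilon Q_j\colon M_q\to M_{pq+j(p-1)-\epsilon},\qquad1\le j\le n-1.$$
For $p=2$ we take $\epsilon=0$. For odd $p$ we take $\epsilon\in\{0,1\}$ and require $j\equiv q\pmod2$.

We call these operations *letters*. The letter $\xi=Q_{n-1}$ is the restriction, and $\beta Q_{n-1}$ means Cohen's operation $\zeta$. All letters other than $\xi$ are called *lower*. Over $\mathbb Q$ there are no letters.

A composable pair $\beta^\epsilon Q_i\,\beta^\delta Q_j$ is *admissible* if $i\le j-\delta$. A word is admissible if all its adjacent pairs are.

We use Cohen's results [CLM, III, §§1–3] in the following form. In characteristic two, "free graded-commutative" means polynomial.

**(C1)** The algebra $k\oplus TV$ is free graded-commutative on elements $\theta y$. Here $\Sigma^{n-1}y$ runs through a basis of the free restricted Lie algebra on $\Sigma^{n-1}V$, and $\theta$ runs through the admissible words in lower letters that apply to $y$.

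**(C2)** The bracket and $\xi$ make $\Sigma^{n-1}M$ a restricted Lie algebra. Lower letters are linear, and their values are central for the bracket. By the Poisson and Cartan formulas, all operations descend to $\operatorname{Ind}M=M/M^2$.

**(C3)** On $\operatorname{Ind}M$, the Adem relations express an inadmissible pair $\beta^\epsilon Q_i\,\beta^\delta Q_j$ as a linear combination of admissible pairs $\beta^{\epsilon'}Q_{i'}\,\beta^{\delta'}Q_{j'}$ with
$$j'<i,\qquad 2j'-\delta'>2j-\delta.$$
In particular, these pairs contain only lower letters.

**(C4)** The homology suspension $\Sigma^{n-1}H_*\bar A\to H_*B^{n-1}A$ kills products and the values of lower letters. It takes brackets to commutators and $\xi$ to the $p$th power.

Statement (C1) is a regrouping of Cohen's basis: in an admissible word, all occurrences of $\xi$ stand at the right end. The inequalities in (C3) are read off from the binomial coefficients in the Adem relations. For example, at $p=2$,
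$$Q_iQ_j=\sum_{j'}\binom{j'-j-1}{2j'-i-j}Q_{i+2j-2j'}Q_{j'}\qquad(i>j).$$

Cohen's statements transfer from spaces to chain complexes as in [RZ, Proposition 2.3] and [GKRW, §16]. They also hold in negative degrees. Indeed, the arity $r$ part of $T$ satisfies $T_r(\Sigma^2V)=\Sigma^{2r}T_r(V)$, compatibly with composition and homology suspension.

### The Koszul complex

Let $R$ be the $k$-linear category whose objects are the degrees $q\in\mathbb Z$, generated by the lower letters subject to the relations (C3) for pairs of lower letters. Thus $\operatorname{Ind}M$ is an $R$-module. Write $k$ for the quotient of $R$ by the words of positive length. Tensor products of words with modules are taken over the objects, so that degrees match.

**Lemma 3.1.** *The admissible words form a basis of $R$, and $R$ is Koszul. The space $K_a=\operatorname{Tor}_a^R(k,k)$ has a basis indexed, with the same sources and targets, by the words of length $a$ in lower letters having no admissible adjacent pair.*

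*Proof.* This is Priddy's argument [Pr]. Order letters by $2j-\epsilon$. Order the finitely many words of a given source and length lexicographically from the right. By (C3), each Adem relation replaces a word by larger words. Hence admissible words span $R$. They are independent by (C1), applied to one generator.

Filter the reduced bar complex of $R$ by this order. The associated graded is the bar complex of the category in which inadmissible pairs are zero. It splits as a sum over words. The summand of a word is a shifted tensor product of two-term acyclic complexes, one for each admissible adjacent pair.

Only words with no such pair contribute, and they do so in homological degree equal to their length. Differentials preserve length, so there are no further differentials. ∎

Consequently $K_\bullet\otimes R$ is a free resolution of $k$, and $K_\bullet\otimes X$ computes $k\otimes_R^{\mathbb L}X$. Here $K_a$ is a subspace of the span of the words of length $a$, and the differential applies the rightmost letter to $X$.

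In a word with no admissible pair, the indices strictly increase from right to left. For $p=2$ this is the definition. For odd $p$, composability forces $i\equiv j-\delta\pmod2$, so inadmissibility gives $i\ge j-\delta+2>j$. This proves the vanishing statements for $K_a$ in Theorem 2.

### The Lie algebra

For a $T$-algebra $M$, put
$$\lambda(M)=\Sigma^{n-1}\big(k\otimes_R\operatorname{Ind}M\big).$$
The bracket descends to this quotient by (C2). So does $\xi$. Indeed, if $\theta$ is a lower letter, centrality gives
$$\xi(x+\theta y)=\xi x+\xi\theta y.$$
The pair $\xi\theta$ is inadmissible, so by (C3) the last term vanishes in the quotient.

Thus $\lambda(M)$ is a restricted Lie algebra. By (C1), $\operatorname{Ind}TV$ is a free $R$-module, and $\lambda(TV)$ is the free restricted Lie algebra on $\Sigma^{n-1}V$. Define
$$\mathfrak L=\lambda(T^{\bullet+1}M),\qquad\mathbb L\operatorname{Ind}M=\operatorname{Ind}(T^{\bullet+1}M).$$

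The resolution $k\oplus T^{\bullet+1}M$ is degreewise free graded-commutative. Hence $\mathbb L\operatorname{Ind}M$ computes André–Quillen homology. It is also degreewise $R$-free, so
$$\operatorname{Tot}(K_\bullet\otimes\mathbb L\operatorname{Ind}M)\to\Sigma^{1-n}\mathfrak L$$
is a quasi-isomorphism. This is the second formula of the theorem.

The groups $\operatorname{Tor}^{u\mathfrak L}(k,k)$ are computed by the total complex of the degreewise bar construction. Each $u\mathfrak L_s$ is a tensor algebra. Its reduced bar complex therefore projects by a quasi-isomorphism onto its indecomposables, placed in bar degree one. These indecomposables are naturally $\Sigma^{n-1}\operatorname{Ind}_T(T^{s+1}M)$, which form the shifted $E^1$-term of (1.1). Taking homology in $s$ proves the first formula. ∎

Both quasi-isomorphisms are natural. They therefore apply also to simplicial $T$-algebras, by taking diagonals.

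We will use the Poincaré–Birkhoff–Witt theorem [MM] for the algebras $\mathfrak L_s$. It gives a natural increasing exhaustive filtration with
$$\operatorname{gr}u\mathfrak L=\bar S(\mathfrak L).$$
Here $S$ is the free graded-commutative algebra functor, and $\bar S$ is its quotient by the $p$th powers of the generators. Over $\mathbb Q$, put $\bar S=S$.

## 4. Proof of Theorem 3

### Reduction to symmetric algebras

For a simplicial $T$-algebra $M$, let $D(M)$ be the simplicial graded vector space
$$[s]\mapsto\operatorname{Ind}_TT^{s+1}M_s=T^sM_s.$$
The functor $D$ preserves weak equivalences, because weak equivalences of simplicial graded vector spaces are simplicial homotopy equivalences. Define $D'$ in the same way for $T'=\operatorname{Ind}T$, the monad for $T$-algebras with zero product.

**Lemma 4.1.** *If every $k\oplus M_s$ is free graded-commutative, then $D(M)\to D'(\operatorname{Ind}M)$ is a weak equivalence.*

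*Proof.* It suffices to treat constant $M$. Put $U=T^{\bullet+1}M$. Both $U\to M$ and $\operatorname{Ind}U\to\operatorname{Ind}M$ are weak equivalences, the latter because higher André–Quillen homology vanishes. We may therefore replace $M$ by $U$. This reduces the claim to a free algebra $TV$, for which both sides are equivalent to $V$. ∎

Take a functorial free resolution $P\to A$. In internal degree zero, the bracket and all letters raise degree. Hence $\operatorname{Ind}\bar P=L$ has trivial operations. Applying the lemma twice gives
$$D(\mathfrak m)\simeq D(\bar P)\simeq D'(L)\simeq D(\operatorname{Sym}^{\ge1}L).\tag{4.1}$$

Let $V$ be any simplicial vector space in internal degree zero. Apply $B^n$ to the simplicial $E_n$-algebra $[s]\mapsto k\oplus\mathbf E^{s+1}(\operatorname{Sym}^{\ge1}V_s)$. Since $B^n\operatorname{Sym}V=\operatorname{Sym}(V[n])$, we obtain a first quadrant spectral sequence
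$$\pi_sD(\operatorname{Sym}^{\ge1}V)_t\ \Longrightarrow\ \pi_{s+t+n}\operatorname{Sym}^{\ge1}(V[n]).\tag{4.2}$$
It splits according to the weight $\ell$ in $V$. By (4.1), the first assertion of Theorem 3 follows once we show that (4.2) collapses at $E^2$.

### Collapse of (4.2)

Everything commutes with filtered colimits, so assume that $\pi_*V$ is finite-dimensional. Let $\mathfrak L$ be the Lie algebra attached to $\operatorname{Sym}^{\ge1}V$. Since $R$ acts trivially on $V$, Theorem 2 gives
$$\pi_*\mathfrak L\cong\Sigma^{n-1}K_\bullet\otimes\pi_*V.$$

The PBW filtration on the bar construction of $u\mathfrak L$ has associated graded $\bar S(\mathfrak L[1])$. Thus the dimension of the $E^2$-term of (4.2) in total degree $d$ is at most that of $\pi_*\bar S(\mathfrak L[1])$ in total degree $d+n$.

It suffices to show that $\pi_*\bar S(\mathfrak L[1])$ and $\pi_*\operatorname{Sym}(V[n])$ have the same Poincaré series. The latter has finite coefficients, so equality leaves no room for differentials. Both series are multiplicative in $V$, so take $V=k[m]$.

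For $i\ge1$ and $t\geq0$, let $f(i,t)$ and $g(i,t)$ be the Poincaré series, by total degree, of $B^iS(x_t)$ and $B^i\bar S(x_t)$. Here $x_t$ is a single generator of degree $t$. For $m,q\geq0$, put
$$U_n(m,q)=\prod_\theta g\big(m+1+\operatorname{length}\theta,\ |\theta x_q|+n-1\big).$$
The product runs over the words of Lemma 3.1 with source $q$, including the empty word. What we need is the case $q=0$ of the following identity.

**Lemma 4.2.** $U_n(m,q)=f(m+n,q)$.

*Proof.* Over $\mathbb Q$, both sides are the series of $S(x_{m+n+q})$. In characteristic $p$ we have
$$\begin{aligned}
f(i+1,t)&=g(i,t+1)&&\text{if }p=2\text{ or }t\text{ is even},&&\text{(a)}\\
g(i,t)&=f(i,t)\,f(i+1,pt)&&\text{if }p=2\text{ or }t\text{ is even},&&\text{(b)}\\
f(i+1,t-1)&=g(i,t)\,f(i+1,pt-1)&&\text{if }p\text{ is odd and }t>0\text{ is even}.&&\text{(c)}
\end{aligned}$$
Also $g(i,t)=f(i,t)$ when $p$ and $t$ are odd.

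These are the steps of Cartan's computation [C]. Identity (a) follows from the quasi-isomorphism of commutative dg algebras $\Lambda(x_{t+1})\to Bk[x_t]$. Identity (b) is the weighted form of Theorem 1(1) for $k[x]/(x^p)$. For (c), use the algebra isomorphisms
$$B\Lambda(x_{t-1})=\Gamma(y_t)\cong k[y_t]/(y_t^p)\otimes\Gamma(y_{pt}).$$

We induct on $n$. Put $t=q+1$.

Let $n=2$. If $p=2$ or $q$ is even, only the empty word occurs, and the claim is (a). If $p$ and $q$ are odd, the word $\beta Q_1$ also occurs. By (c),
$$U_2(m,q)=g(m+1,t)\,f(m+2,pt-1)=f(m+2,q).$$

Let $n\ge3$, and put $N=m+n-1$. Only the rightmost letter of a word can have index one. If it does, absorb that letter into the input and increase $m$ by one. Now lower all remaining indices by one, and raise the input degree by one.

For each choice of absorbed letter, including none, this is a bijection onto the words for $n-1$ with the new source. It preserves the corresponding factors of $U$. There are three cases.

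* If $p$ is odd and $q$ is even, no letter of index one applies. By induction and (a),
$$U_n(m,q)=f(N,t)=f(N+1,q).$$
* If $p=2$, the letter $Q_1$ has output degree $2t-1$. By induction, (b) and (a),
$$U_n(m,q)=f(N,t)\,f(N+1,2t)=f(N+1,q).$$
* If $p$ and $q$ are odd, the letters $Q_1$ and $\beta Q_1$ have output degrees $pt-1$ and $pt-2$. By induction, (b) and (c),
$$U_n(m,q)=f(N,t)\,f(N+1,pt)\,f(N+1,pt-1)=f(N+1,q).\qquad∎$$

This proves the collapse of (4.2), and hence the decomposition in Theorem 3.

If $A$ is Noetherian, the $E^2$-term of (1.1) and the positive weight part of $\mathcal H_1$ now have the same finite dimensions, after shifting total degree by $n$. Their abutments agree under the same shift. Thus one spectral sequence collapses exactly when the other does. Theorem 1 completes the proof. ∎

## 5. Proof of Theorem 4

The functor $B^{n-1}$ preserves geometric realizations. It takes the free $E_n$-algebra on $V$ to the free $E_1$-algebra on $\Sigma^{n-1}V$, with generators given by suspension; see [GKRW, §13]. Put
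$$C=B^{n-1}A,\qquad Y_s=B^{n-1}(k\oplus\mathbf E^{s+1}\bar A).$$
Then $|Y_\bullet|\simeq C$.

By (C4), suspension induces a map of simplicial algebras $u\mathfrak L\to H_*Y_\bullet$. In degree $s$, both sides are the tensor algebra on $\Sigma^{n-1}T^sM$, and the map is the identity on generators. Hence
$$u\mathfrak L\cong H_*Y_\bullet.\tag{5.1}$$

**Construction of $\Phi$.** Represent $Y_\bullet\to C$ by a strict diagram of augmented associative dg algebras, with each $Y_s$ cofibrant. Write $\bar B_bY=(\Sigma\bar Y)^{\otimes b}$, for $b\ge1$, for the reduced bar complex. Projection and augmentation give chain maps
$$\operatorname{Tot}\big(\Sigma(\bar Y_\bullet/\bar Y_\bullet^2)\big)\longleftarrow\operatorname{Tot}\big(\bar B_\bullet Y_\bullet\big)\longrightarrow\bar BC.$$
Filter these complexes by $s+1$, by $s+b$, and by $b$, respectively. Both maps preserve filtrations.

Since $Y_s$ is cofibrant, $\bar BY_s\to\Sigma(\bar Y_s/\bar Y_s^2)$ is a quasi-isomorphism. The left complex therefore gives (1.1), reindexed as in the theorem. The right complex gives ${}'E$.

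On $E^1$-terms, the left map is the projection from $\operatorname{Tot}\bar B(H_*Y_\bullet)$ to the indecomposables of $H_*Y_\bullet$. It is a quasi-isomorphism because each $H_*Y_s$ is a tensor algebra. Thus the left map is an isomorphism from $E^2$ onward, and inverting it defines $\Phi$.

By (5.1), the map $\Phi$ on $E^2$ is
$$\operatorname{Tor}^{u\mathfrak L}_{>0}(k,k)\to\operatorname{Tor}^{H_*C}_{>0}(k,k),\tag{5.2}$$
induced by the augmentation $u\mathfrak L\to H_*C$.

**Sufficiency.** Suppose $\pi_{>0}\mathfrak L=0$. As a simplicial graded vector space, $\mathfrak L$ is then homotopy equivalent to a constant one. Hence $\pi_{>0}\bar S(\mathfrak L)=0$, and PBW gives $\pi_{>0}u\mathfrak L=0$.

The realization spectral sequence $\pi_sH_tY_\bullet\Rightarrow H_{s+t}C$ is therefore concentrated on $s=0$. So $u\mathfrak L\to H_*C$ is a weak equivalence. It follows that (5.2) is an isomorphism, and so is $\Phi$ on every later page.

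**Necessity.** Suppose $H_{<0}A=0$ and (5.2) is an isomorphism. The augmentation ideals of $u\mathfrak L$ and $H_*C$ lie in positive internal degrees. In internal degree $t$, the terms of bar degree at least two involve only algebra degrees below $t$. Induction on $t$ therefore shows that $u\mathfrak L\to H_*C$ is a weak equivalence.

Suppose that $t$ is the least internal degree in which $\pi_{>0}\mathfrak L\ne0$. In this degree the PBW quotients $\bar S^j(\mathfrak L)$, for $j\ge2$, depend only on smaller internal degrees of $\mathfrak L$. They have no higher homotopy. Thus $\pi_s\mathfrak L\to\pi_su\mathfrak L$ is injective in internal degree $t$. This contradicts $\pi_{>0}u\mathfrak L=0$.

**The conjecture.** Let $X$ be $n$-connected and $A=C_*(\Omega^nX;k)$. Then $C\simeq C_*(\Omega X;k)$, and ${}'E$ is the reduced Rothenberg–Steenrod spectral sequence [RS].

Over $\mathbb Q$, the algebra $H_*A$ is free graded-commutative [MM]. By Theorem 2,
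$$\pi_s\mathfrak L=\Sigma^{n-1}AQ_s(H_*A|\mathbb Q;\mathbb Q)=0\qquad(s>0).$$
Thus $\Phi$ is an isomorphism of spectral sequences, as conjectured. The same argument works over $\mathbb F_2$ when $n=2$ and $H_*(\Omega^2X;\mathbb F_2)$ is polynomial.

Finally, take $k=\mathbb F_p$, $n=2$ and $X=K(\mathbb Z,3)$. Then $E^2_{0,*}=\operatorname{Ind}_T\tilde H_*(S^1)$ is one-dimensional. But ${}'E^2_{1,*}$ is the space of indecomposables of the divided power algebra $H_*(\mathbb{CP}^\infty;\mathbb F_p)$, which is infinite-dimensional. The two spectral sequences are not isomorphic. ∎
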